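\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}

\title{Pentagon and convex polygon contact representations in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schramm's Convex Packing Theorem guarantees contact representations of planar
triangulations by homothetic copies of prescribed convex bodies. For regular
pentagons, Felsner, Schrezenmaier and Steiner proposed to compute them by
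alternately solving linear systems and performing flips, an iteration that is
not known to terminate. We show that such representations solve a convex
quadratic program, for arbitrary convex bodies. The objective is the area of the
bodies plus the area of the holes between them, and the main point is that the
area of a hole is a convex function. It follows that the representation is
unique unless it degenerates, and that for polygons it can be computed exactly
in polynomial time. This covers regular pentagons, and it answers the questions
of uniqueness and of polynomial time construction for homothetic triangles.
We also show that the flipping iteration for squares can cycle. Whether it can
cycle for pentagons remains open.
\end{abstract}

\section{Introduction}

An \emph{inner triangulation of a $5$-gon} is a simple plane graph $G$ whose
inner faces are triangles and whose outer face is a chordless cycle
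$a_1,\dots,a_5$, listed clockwise. A \emph{regular pentagon contact
representation} of $G$ assigns to $a_1,\dots,a_5$ the sides $s_1,\dots,s_5$ of an
equiangular pentagon $\Pi$, clockwise and with $s_1$ horizontal at the top. To
each inner vertex it assigns a regular pentagon in $\Pi$ that stands on a
horizontal side. These pentagons have disjoint interiors, and two of the assigned
sets meet exactly when their vertices are adjacent.

Felsner, Schrezenmaier and Steiner~\cite{FSS} deduced from Schramm's Convex
Packing Theorem~\cite{Sch90} that such a representation always exists. They
encoded its combinatorics by a \emph{five color forest} and associated a
uniquely solvable linear system with each forest. A non-negative solution yields
the representation. Otherwise their algorithm flips the forest along the cycles
separating the negative from the non-negative variables and tries again. They
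conjectured that it terminates, and pointed out that a polynomial bound on the
number of rounds would give an exact polynomial time algorithm. The approach has
been extended to equiangular polygons in~\cite{FSS2} and developed further in
Schrezenmaier's dissertation~\cite{Schr21}. We know of no polynomial bound for
any of these methods.

Every $4$-connected triangulation also has a contact representation by homothetic
triangles, as shown by Gon\c{c}alves, L\'ev\^eque and Pinlou~\cite{GLP12}. Here
the flipping algorithm is due to Felsner~\cite{Fel09}, and another existence proof
to Schrezenmaier~\cite{Schr17}. Uniqueness and the existence of a polynomial
algorithm are both listed as open in~\cite{GLP19}. Schramm's uniqueness
theorem~\cite{Sch91} applies to smooth strictly convex bodies, but not to polygons.

Convex variational principles are known for two special shapes. For disks there
is the functional of Colin de Verdi\`ere~\cite{CdV}. For squares,
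Schramm~\cite{Sch93} obtained the side lengths by minimizing the total area under
linear constraints. The latter is the closest predecessor of our method. Squares,
however, leave no gaps between them, whereas general shapes do.

In this paper we find a convex program for all convex shapes. For pentagons it
gives the following result.

\begin{theorem}\label{thm:pent}
Up to scaling and translation, every inner triangulation of a $5$-gon has exactly
one regular pentagon contact representation. This representation, together with a
five color forest induced by it, can be computed exactly in time polynomial in the
number of vertices.
\end{theorem}

Our algorithm is not the one of~\cite{FSS}, and we do not decide whether that one
terminates. In Section~\ref{sec:squares} we show that its counterpart for
squares~\cite{Fel13} can run forever.

\subsection{The arrangement of minimum area}

A \emph{body} is a compact convex subset of the plane with non-empty interior,
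and $|X|$ is the area of $X$. An \emph{instance} consists of a simple plane
triangulation $G$ with outer vertices $a,b,c$ and at least one inner vertex, a
triangle $\Delta$ with sides $S_a,S_b,S_c$, and a body $K_v$, the
\emph{prototype}, for each inner vertex $v$. The outer vertices are represented by
the three triangles $P_a,P_b,P_c$ obtained by reflecting $\Delta$ in the midpoints
of $S_a,S_b,S_c$. These triangles meet pairwise and have no common point.

\begin{definition}
An \emph{arrangement} $P$ assigns to each inner vertex $v$ a set
$P_v=z_v+r_vK_v$, with $z_v\in\R^2$ and $r_v\ge0$, such that
$P_u\cap P_v\neq\emptyset$ for every edge $uv$ of $G$. It is a \emph{packing} if
the inner sets lie in $\Delta$ and no set meets the interior of another. A packing
is \emph{proper} if all $r_v$ are positive and no point lies in four of the sets.
\end{definition}

We will use the following form of Schramm's theorem; see also
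\cite[Theorem~1]{FSS}.

\begin{theorem}[Convex Packing Theorem \cite{Sch90}]\label{thm:schramm}
Every instance has a packing.
\end{theorem}

Let $A,B,C$ be pairwise intersecting compact convex sets, and choose
$p\in B\cap C$, $q\in C\cap A$ and $s\in A\cap B$. The \emph{hole} of $A,B,C$ is
\[ H(A,B,C)=\conv\{p,q,s\}\setminus(A\cup B\cup C). \]
Lemma~\ref{lem:hole} will show that it does not depend on the choice. The sides of
the triangle $pqs$ lie in $A\cup B\cup C$, so the hole is open and its boundary
lies in $A\cup B\cup C$. For an arrangement $P$ and an inner face $f=uvw$ we write
$H_f=H(P_u,P_v,P_w)$, and we put
\[ \Phi(P)=\sum_{v\text{ inner}}|P_v|+\sum_{f\text{ inner}}|H_f| . \]

\begin{theorem}\label{thm:main}
In the coordinates $(z_v,r_v)$, the arrangements of an instance form a convex set
and $\Phi$ is a convex function. Its minimum is $|\Delta|$ and is attained by
exactly one arrangement $P^*$. This arrangement is a packing, and every proper
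packing equals $P^*$.
\end{theorem}

\begin{theorem}\label{thm:alg}
Fix a number field $\F\subset\R$. If $\Delta$ and the prototypes are polygons,
given by corners with coordinates in $\F$, then $P^*$ has coordinates in $\F$ and
can be computed exactly in time polynomial in the bit length of the input.
\end{theorem}

\section{Holes}

Our aim in this section is to express the area of a hole as the minimum of a
convex quadratic form under linear constraints. A first hint comes from
pentagons. By the face equations of~\cite{FSS}, a facial quadrilateral with sides
$x,y$ at its concave corner has area
$\frac12\sin\frac\pi5\,(\phi x^2+2xy+\phi y^2)$, where $\phi$ is the golden ratio.
This form is positive definite.

Let $n_\theta=(\cos\theta,\sin\theta)$. The support function of a compact convex
set $X$ is $h_X(\theta)=\max_{x\in X}\langle x,n_\theta\rangle$, and for a point $x$
we write $h_x=h_{\{x\}}$. The set
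\[ J_X(x)=\{\theta\in\R/2\pi\mathbb Z: h_X(\theta)<h_x(\theta)\} \]
is an open arc, and it is empty exactly if $x\in X$.

\begin{lemma}\label{lem:hole}
Let $A,B,C$ be pairwise intersecting compact convex sets, let
$x\notin A\cup B\cup C$, and let $\alpha\in J_A(x)$, $\beta\in J_B(x)$,
$\gamma\in J_C(x)$. Then the following are equivalent:
\begin{enumerate}
\item[(i)] $x\in H(A,B,C)$;
\item[(ii)] $0\in\conv\{n_\alpha,n_\beta,n_\gamma\}$;
\item[(iii)] on the circle, $\alpha,\beta,\gamma$ alternate with their three antipodes.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $x=0$. The point $p\in B\cap C$ has negative inner product with both
$n_\beta$ and $n_\gamma$, and similarly for $q$ and $s$. In particular no two of
the three normals are antipodal. Hence (ii) and (iii) are equivalent, and both say
that the normals span the plane positively.

Suppose they do. Then every non-zero vector is a non-negative combination of two
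of them, so it has negative inner product with one of $p,q,s$. Thus no line
strictly separates $0$ from $\{p,q,s\}$, and $0$ lies in the hole.

Otherwise the normals lie in an open half-plane, and one of them, say $n_\alpha$,
is a non-negative combination of the other two. Then $n_\alpha$ has negative inner
product with $p$, as well as with $q,s\in A$. So $0\notin\conv\{p,q,s\}$.
\end{proof}

\subsection{Line families}

\begin{definition}
A \emph{line family} is an absolutely continuous function $h:\R\to\R$ with
$h(\theta+\pi)=-h(\theta)$ and $h'\in L^2[0,\pi]$. Its lines are
$L_\theta=\{x:h_x(\theta)=h(\theta)\}$ for $0\le\theta<\pi$, and its \emph{energy} is
\[ E(h)=\frac12\int_0^\pi\bigl(h'(\theta)^2-h(\theta)^2\bigr)\,d\theta . \]
We denote by $N_h(x)$ the number of lines through $x$ and put $w_h=(N_h-1)/2$.
\end{definition}

All lines of $h$ meet a compact convex set $X$ if and only if $h\le h_X$. The
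Fourier series of $h$ has only odd frequencies $k$, and
$E(h)=\frac\pi4\sum_k(k^2-1)(a_k^2+b_k^2)$. Hence $E$ is a positive semidefinite
quadratic form whose kernel consists of the functions $h_y$, $y\in\R^2$. Adding
$h_y$ to $h$ translates all lines by $y$.

Line families are known as projective hedgehogs, and the next lemma is a version
of a known index formula for them~\cite{LLR,MM}. The example to keep in mind is a
pseudo-triangle, which has one tangent of each slope~\cite{PV}. We give a proof
since our functions are not smooth.

\begin{lemma}\label{lem:index}
For every line family, $w_h\ge0$ and $\int_{\R^2}w_h=E(h)$. For almost every $x$,
the set $\{\theta:h(\theta)<h_x(\theta)\}$ consists of exactly $N_h(x)$ arcs of the
circle, and these alternate with their antipodal arcs.
\end{lemma}

\begin{proof}
The function $h-h_x$ is antiperiodic and so has a zero. Thus $N_h\ge1$.

The map $(\theta,t)\mapsto h(\theta)n_\theta+t\,n_{\theta+\pi/2}$ parametrizes the
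lines and has Jacobian $h'(\theta)-t$. The area formula applies to it: the height
at which $L_\theta$ meets a fixed vertical line is locally absolutely continuous
in $\theta\in(0,\pi)$, so we may use the one-dimensional formula on each vertical
line and integrate. Let $B_R$ be the disk of radius $R>\max|h|$ about $0$ and let
$\rho=\sqrt{R^2-h^2}$. Then
\[
\int_{B_R}N_h=\int_0^\pi\!\int_{-\rho}^{\rho}|h'-t|\,dt\,d\theta
=\int_0^\pi\Bigl(R^2-h^2+h'^2-\max(|h'|-\rho,0)^2\Bigr)d\theta .
\]
Subtracting $\pi R^2$ and letting $R\to\infty$ gives $\int(N_h-1)=2E(h)$.

In particular $N_h$ is finite almost everywhere. By the same formula, the
parameters at which the Jacobian is undefined or zero have an image of measure
zero. For $x$ outside this image, $h-h_x$ has a non-zero derivative at each of its
zeros and therefore changes sign there. This gives the last statement.
\end{proof}

\subsection{The area of a hole}

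\begin{proposition}\label{prop:hole}
Let $A,B,C$ be compact convex sets. A line family $h$ with $h\le h_A,h_B,h_C$
exists if and only if the sets intersect pairwise. In this case every such $h$
satisfies $w_h\ge1$ almost everywhere on $H=H(A,B,C)$, and
\[ |H|=\min\{E(h):h\le h_A,h_B,h_C\}. \]
\end{proposition}

\begin{proof}
Call $h$ \emph{admissible} if $h\le h_A,h_B,h_C$. If such an $h$ exists, no line
strictly separates two of the sets, so they intersect pairwise. Conversely, the
pointwise median of $h_p,h_q,h_s$ is admissible, since it is at most the maximum of
any two of them.

Let $h$ be admissible and $x\in H$. Then $h-h_x$ is negative at the three angles of
Lemma~\ref{lem:hole} and positive at their antipodes. By (iii) it has at least six
zeros on the circle. Hence $w_h(x)\ge1$, and Lemma~\ref{lem:index} gives $E(h)\ge|H|$.

Admissible functions are uniformly bounded. Along a minimizing sequence the
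derivatives are therefore bounded in $L^2$, and a subsequence converges uniformly
with weakly convergent derivatives. Its limit $h$ is admissible and minimizes $E$.
Let $x$ be a point for which the last statement of Lemma~\ref{lem:index} holds, and
assume $N_h(x)>1$.

\begin{claim}
Every component $I$ of $\{h<h_x\}$ contains one of the arcs $J_A(x)$, $J_B(x)$,
$J_C(x)$ that is non-empty.
\end{claim}

\begin{proof}
Since $N_h(x)>1$, the arc $I$ is shorter than $\pi$. The function $g=h-h_x$
vanishes at its ends. Replacing $h$ by $h_x$ on $I\cup(I+\pi)$ lowers the energy by
$\frac12\int_I(g'^2-g^2)$, which is positive by Wirtinger's inequality. So the new
family is not admissible. On $I+\pi$ we have only decreased $h$. Hence $h_x>h_X$
somewhere on $I$ for some $X\in\{A,B,C\}$, that is, $I$ meets $J_X(x)$. The arc
$J_X(x)$ is connected and contained in $\{h<h_x\}$, so it lies in $I$.
\end{proof}

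The number $N_h(x)$ is odd, because the arcs alternate with their antipodes. The
claim thus shows that $N_h(x)=3$, that $x\notin A\cup B\cup C$, and that
$J_A(x),J_B(x),J_C(x)$ lie in three different components. So (iii) of
Lemma~\ref{lem:hole} holds and $x\in H$. We have shown that $w_h\le\one_H$ almost
everywhere, and therefore $E(h)\le|H|$.
\end{proof}

Support functions add under Minkowski addition. So the square root of
$|H(A,B,C)|$ is subadditive, which is a reversed Brunn--Minkowski inequality. An
inequality of the same type is known for coconvex bodies~\cite{KT}.

\section{The Convex Program}

Fix an instance. We use variables $z_v,r_v$ for the inner vertices and a line
family $h_f$ for each inner face, and consider the program
\begin{equation}\tag{Q}\label{Q}
\begin{aligned}
\text{minimize}\quad&\Psi=\sum_v|K_v|\,r_v^2+\sum_fE(h_f)\\
\text{subject to}\quad&r_v\ge0,\qquad h_f\le h_{P_v}\quad\text{for all vertices $v$ of $f$.}
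\end{aligned}
\end{equation}
For inner $v$ we have $h_{P_v}=h_{z_v}+r_vh_{K_v}$, so the constraints are linear.
The form $\Psi$ is positive semidefinite. By Proposition~\ref{prop:hole}, the
feasible choices of $(z_v,r_v)$ are exactly the arrangements, and $\Phi(P)$ is the
minimum of $\Psi$ over the $h_f$.

To a feasible solution we assign the function
\[ m=\sum_{v\text{ inner}}\one_{P_v}+\sum_{f\text{ inner}}w_{h_f}\ \ge0 . \]
By Lemma~\ref{lem:index} its integral is $\Psi$.

\begin{lemma}\label{lem:cover}
Every feasible solution satisfies $m\ge\one_\Delta$ almost everywhere. Hence
$\Psi\ge|\Delta|$, and equality implies $m=\one_\Delta$ almost everywhere.
\end{lemma}

\begin{proof}
Let $x$ be an interior point of $\Delta$ that lies in no $P_v$. For each vertex $v$
choose $\theta_v\in J_{P_v}(x)$. For the outer vertices we can take $n_{\theta_v}$ to
be the inner normal of $S_v$. View $G$ as a triangulated disk and extend
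$v\mapsto n_{\theta_v}$ affinely over the inner faces. The boundary of the disk
winds once around $0$, so the image of some inner face $f$ contains $0$. By
Lemma~\ref{lem:hole} we have $x\in H_f$. Now apply Proposition~\ref{prop:hole}.
\end{proof}

The next lemma deals with sets that have shrunk to a point.

\begin{lemma}\label{lem:points}
Three bodies with pairwise disjoint interiors share at most one point. In any
arrangement, a set $P_v$ with $r_v=0$ lies in at least three bodies of the
arrangement, and these can be chosen depending only on $G$ and $\{u:r_u=0\}$.
\end{lemma}

\begin{proof}
If three bodies share a segment, two of them have interior points on the same side
of it, and these two overlap near its midpoint. For the second statement let $Z$ be
the component of $v$ in the subgraph induced by $\{u:r_u=0\}$. All vertices of $Z$
are represented by the same point. Since $G$ is $3$-connected and $Z$ contains no
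outer vertex, $Z$ has at least three neighbors. Their sets are bodies containing
this point.
\end{proof}

\begin{lemma}\label{lem:proper}
Every proper packing $P$ satisfies $\Phi(P)=|\Delta|$.
\end{lemma}

\begin{proof}
The points defining a hole can be chosen in $\Delta$, so all holes lie in the
interior of $\Delta$. In view of Lemma~\ref{lem:cover}, it suffices to prove the
following two claims.

\begin{claim}
No hole meets a body.
\end{claim}

\begin{proof}
Let $f=uvw$ be an inner face, and suppose that
$Y=\{y:P_y\cap H_f\neq\emptyset\}$ is non-empty. It contains no outer vertex and no
vertex of $f$. For $y\in Y$ the interior of $P_y$ meets $H_f$ and avoids
$\partial H_f\subset P_u\cup P_v\cup P_w$. Thus $P_y\subset\overline{H_f}$.

Since $f$ is a face of a triangulation, $G-\{u,v,w\}$ is connected. It contains an
outer vertex, so it has an edge $yy'$ with $y\in Y$ and $y'\notin Y$. A point
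$p\in P_y\cap P_{y'}$ lies on $\partial H_f$. As the packing is proper, $p$ lies in
exactly one of $P_u,P_v,P_w$, say in $P_u$. Near $p$ the body $P_u$ is the epigraph
of a continuous function. So $p$ has a neighborhood $D$ that misses $P_v\cup P_w$
and for which $D\setminus P_u$ is connected. The set $D\setminus P_u$ meets $H_f$
and avoids $\partial H_f$, hence it lies in $H_f$. But it contains interior points
of $P_{y'}$, contradicting $y'\notin Y$.
\end{proof}

\begin{claim}
The holes are pairwise disjoint.
\end{claim}

\begin{proof}
Let $x\in H_f$. All but finitely many rays from $x$ are tangent to no body. Such a
ray meets no body before it leaves $H_f$, and it then enters the interior of a
unique body, which belongs to a vertex of $f$. The rays meeting one body fill an
angle smaller than $\pi$, so all three bodies of $f$ occur in this way. Hence $x$
determines $f$.
\end{proof}

The inner bodies and the holes are thus subsets of $\Delta$ with disjoint
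interiors, and $\Phi(P)\le|\Delta|$.
\end{proof}

\begin{theorem}\label{thm:Q}
The program \eqref{Q} has exactly one minimizer. Its value is $|\Delta|$, and its
sets $P_v$ form a packing.
\end{theorem}

\begin{proof}
We first determine the optimal value and then prove uniqueness.

\begin{claim}
The infimum of \eqref{Q} is $|\Delta|$.
\end{claim}

\begin{proof}
Assume first that the prototypes are smooth, i.e., have a unique supporting line at
each boundary point. Take a packing from Theorem~\ref{thm:schramm}. A point in
three of its bodies would lie in an inner body. It would therefore be a point of
$\Delta$ other than a corner, and all three bodies would be smooth there. This is
impossible for bodies with disjoint interiors. By Lemma~\ref{lem:points} all $r_v$
are positive. So the packing is proper and Lemma~\ref{lem:proper} applies.

In general let $K_v^\delta$ be the union of all disks of radius $\delta$ in $K_v$.
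For small $\delta$ this is a smooth body, and $|K_v^\delta|\to|K_v|$ as $\delta\to0$.
A solution of value $|\Delta|$ for the prototypes $K_v^\delta$ stays feasible for the
larger prototypes $K_v$, with value at most $|\Delta|\max_v|K_v|/|K_v^\delta|$. The
lower bound is Lemma~\ref{lem:cover}.
\end{proof}

Along a minimizing sequence the $r_v$ are bounded. Since $G$ is connected and the
outer sets are fixed, the $z_v$ are bounded too. The compactness argument from
Proposition~\ref{prop:hole} now yields a minimizer.

Every minimizer has $m=\one_\Delta$ almost everywhere. So its inner bodies lie in
$\Delta$ and have disjoint interiors. By Lemma~\ref{lem:points}, a set with $r_v=0$
lies in three bodies. Consequently it lies in $\Delta$ and in the interior of no
body. Thus every minimizer gives a packing.

\begin{claim}
The minimizer is unique.
\end{claim}

\begin{proof}
Let $\xi^0,\xi^1$ be minimizers. Then $\xi^t=(1-t)\xi^0+t\xi^1$ is a minimizer for
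all $t\in[0,1]$, so the quadratic form $\Psi$ vanishes on $\xi^1-\xi^0$. This means
that $r_v^1=r_v^0$ for all $v$ and that $h_f^1-h_f^0=h_{y_f}$ for some vectors $y_f$.
Therefore each summand of the function $m^t$ belonging to $\xi^t$ is translated
with constant velocity as $t$ varies. Since $m^t=\one_\Delta$ almost everywhere,
the polynomial $t\mapsto\int\|x\|^2m^t(x)\,dx$ is constant. Its coefficient of $t^2$ is
\[ \sum_v|P_v^0|\,\|z_v^1-z_v^0\|^2+\sum_fE(h_f^0)\,\|y_f\|^2=0 . \]
So the two minimizers have the same bodies, and the same families $h_f$ of positive
energy. By Lemma~\ref{lem:points} the sets with $r_v=0$ agree as well. Finally, if
$E(h_f)=0$, then $h_f=h_y$ for a common point $y$ of the three sets of $f$, and
there is at most one such point.
\end{proof}

This completes the proof of the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set of arrangements is a projection of the convex feasible set of \eqref{Q},
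and $\Phi$ arises from the convex function $\Psi$ by minimizing over some of the
variables. So both are convex. The other statements follow from
Theorem~\ref{thm:Q} and Lemma~\ref{lem:proper}.
\end{proof}

Convexity also controls the error made when prototypes are approximated, for
example by polygons. The bound does not depend on the graph.

\begin{corollary}
Let $K_v\subset K_v'$ and $|K_v'|\le(1+\varepsilon)|K_v|$ for all $v$, and let
$r_v,r_v'$ be the scaling factors of $P^*$ for the two choices of prototypes. Then
$\sum_v|K_v'|\,(r_v-r_v')^2\le\varepsilon|\Delta|$.
\end{corollary}

\begin{proof}
Let $\xi,\xi'$ be the minimizers and $\Psi'$ the objective of the second program.
Then $\xi$ is feasible for that program and $\Psi'(\xi)\le(1+\varepsilon)|\Delta|$.
First-order optimality of $\xi'$ gives
$\Psi'(\xi-\xi')\le\Psi'(\xi)-\Psi'(\xi')\le\varepsilon|\Delta|$.
\end{proof}

\section{The Algorithm}

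For polygons, \eqref{Q} reduces to a finite program. Kozlov, Tarasov and
Khachiyan~\cite{KTK} proved that convex quadratic programs with rational data can
be solved exactly in polynomial time. Regular pentagons require irrational data,
so we first carry out the routine extension to a fixed number field.

\begin{lemma}\label{lem:qp}
Let $A,b,Q$ have entries in a fixed number field $\F\subset\R$, with $Q$ symmetric
and positive semidefinite. If $\min\{x^TQx:Ax\le b\}$ has a unique minimizer $x^*$,
then $x^*$ has entries in $\F$ and can be computed in polynomial time.
\end{lemma}

\begin{proof}
Below, $\Lambda$ stands for $2$ raised to a polynomial in the input length, where the
polynomial may grow from line to line. After clearing denominators, all entries
are algebraic integers whose conjugates have modulus at most $\Lambda$. The
conjugates of a non-zero minor multiply to a non-zero integer. So every non-zero
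minor formed from the data has modulus between $1/\Lambda$ and $\Lambda$.

Let $I$ be the set of constraints that are tight at $x^*$. By convexity, $x^*$ is
also the unique minimizer on $\{x:A_Ix=b_I\}$. Hence it is the $x$-part of every
solution of the solvable linear system
\[ A_Ix=b_I,\qquad Qx=A_I^Ty . \]
By Cramer's rule $x^*$ has entries in $\F$, its norm is at most $\Lambda$, and its
non-zero slacks are at least $1/\Lambda$. It therefore suffices to approximate $x^*$
to polynomially many bits, read off $I$, and solve this system.

Round the data to rationals with accuracy $\varepsilon$. Add a small multiple of the
identity to keep $Q$ positive semidefinite, relax $b$ by $\Lambda\varepsilon$ to keep
$x^*$ feasible, and add a box of size $\Lambda$ containing $x^*$. Solve the rational
program by~\cite{KTK}. Its solution $\tilde x$ violates the original constraints by
at most $\Lambda\varepsilon$ and exceeds the original optimum by at most
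$\Lambda\varepsilon$.

We now use Hoffman's bound, see \cite[Theorem~10.5]{Schrijver}. It states that the
$\ell_\infty$-distance of a point from a non-empty polyhedron $\{x:Mx\le d\}$ in
$\R^k$ is at most $k\beta$ times its largest constraint violation, where $\beta$
bounds the entries of the inverses of non-singular submatrices of $M$. So there is
a feasible $x'$ within $\Lambda\varepsilon$ of $\tilde x$. First-order optimality of
$x^*$ gives $(x'-x^*)^TQ(x'-x^*)\le\Lambda\varepsilon$, and thus
$\|Qx'-Qx^*\|\le\Lambda\sqrt\varepsilon$. The polyhedron $\{x:Ax\le b,\ Qx=Qx^*\}$
consists of $x^*$ alone, so Hoffman's bound yields
$\|x'-x^*\|\le\Lambda\sqrt\varepsilon$. Hence an $\varepsilon$ with polynomially many
bits is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $0\le\theta_1<\dots<\theta_k<\pi$ be the normal angles, modulo $\pi$, of the
sides of $\Delta$ and of all prototypes, and let $\theta_{j+k}=\theta_j+\pi$. Each
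interval $[\theta_j,\theta_{j+1}]$ is shorter than $\pi$, and on it each $h_{P_v}$
agrees with $h_x$ for a single point $x$.

Given a line family $h$, define $\tilde h$ on each of these intervals as the
function of the form $h_y$ that agrees with $h$ at both ends. A function $h_x-h_y$
that is non-negative at both ends is non-negative in between. So $\tilde h$
satisfies $\tilde h\le h_{P_v}$ as soon as $h$ does at the angles $\theta_j$.
Integration by parts, using $h_y''+h_y=0$, gives
$E(h)=E(\tilde h)+E(h-\tilde h)\ge E(\tilde h)$. Therefore the unique minimizer of
\eqref{Q} has $h_f=\tilde h_f$ for all $f$, and we may restrict the program to such
families.

Choose vectors $\nu_j\in\F^2$ in the directions $n_{\theta_j}$ with
$\nu_{j+k}=-\nu_j$, and use the variables $y_{f,j}=\|\nu_j\|h_f(\theta_j)$, where
$y_{f,j+k}=-y_{f,j}$. For an inner vertex $v$ of $f$ the constraints become
\[ y_{f,j}\le\langle z_v,\nu_j\rangle+r_v\max_{x\in K_v}\langle x,\nu_j\rangle,
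\qquad j=1,\dots,2k . \]
For an outer vertex the right-hand side is a constant. On an interval of length
$\delta$ with end values $s,t$ we have
$\int(\tilde h'^2-\tilde h^2)=((s^2+t^2)\cos\delta-2st)/\sin\delta$. Hence
\[
E(h_f)=\frac12\sum_{j=1}^k\frac{1}{\det(\nu_j,\nu_{j+1})}
\left(\langle\nu_j,\nu_{j+1}\rangle
\Bigl(\frac{y_{f,j}^2}{\|\nu_j\|^2}+\frac{y_{f,j+1}^2}{\|\nu_{j+1}\|^2}\Bigr)
-2y_{f,j}\,y_{f,j+1}\right).
\]
This is a convex quadratic program over $\F$ with $O(k\,|V(G)|)$ variables and
constraints and with a unique minimizer. Lemma~\ref{lem:qp} solves it.
\end{proof}

\subsection{Pentagons and triangles}

\begin{proof}[Proof of Theorem~\ref{thm:pent}]
A representation exists by \cite[Theorem~2]{FSS}. Take any one. The lines through
$s_1,s_3,s_4$ bound a triangle, which after scaling and translation is a fixed
triangle $\Delta$. The sides $s_2$ and $s_5$ cut off two corners of $\Delta$. These
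corners are homothetic to two fixed triangles, which we take as the prototypes of
$a_2$ and $a_5$. As in~\cite{FSS}, add the edges $a_1a_3$ and $a_1a_4$ to obtain a
triangulation with outer face $a_1a_3a_4$. With regular pentagons as the remaining
prototypes we get an instance that depends only on $G$. The representation, together
with the two corners, is a packing for this instance.

This packing is proper. By their angles, at most three pentagons meet at an
interior point of $\Pi$. A boundary point of $\Pi$ lies in at most one pentagon and
in at most two of the five triangles. A point outside $\Pi$ lies in at most one of
the corners and at most two of the outer triangles. So by Theorem~\ref{thm:main}
the packing is $P^*$, which proves uniqueness.

The map $(x,y)\mapsto(x/\sin\frac\pi5,y)$ preserves proper packings and turns the
instance into one with coordinates in $\Q(\sqrt5)$. Now Theorem~\ref{thm:alg}
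computes the representation. A five color forest is read off from its contacts as
in \cite[Section~2]{FSS}.
\end{proof}

Consider now contact representations of a plane triangulation by homothetic
triangles, with the three outer triangles enclosing the others. The outer
triangles bound a triangular hole. After an affine map and a resizing of the outer
triangles, we may assume that they are $P_a,P_b,P_c$ for a fixed rational triangle
$\Delta$.

\begin{corollary}
With this normalization, a plane triangulation has at most one contact
representation by homothetic triangles. One can decide in polynomial time whether
it has one, and construct it if so.
\end{corollary}

\begin{proof}
Take $-\Delta$ as the prototype of every inner vertex. A triangle containing a
point $p$ contains, near $p$, a translate with apex $p$ of one of its three corner
cones. Hence at most three homothetic triangles with disjoint interiors share a
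point. Every representation is thus a proper packing and equals $P^*$. It remains
to compute $P^*$, to test whether all $r_v$ are positive, and to compare its contact
graph with $G$.
\end{proof}

By~\cite{GLP12} the test succeeds for $4$-connected triangulations. This answers
the two questions from~\cite{GLP19} mentioned in the introduction.

\subsection{The flipping algorithm for squares}\label{sec:squares}

For squares, the role of five color forests is played by transversal
structures~\cite{Fel13}. Such a structure prescribes for each contact whether it is
horizontal or vertical, and which square lies above or to the left. The linear
system says that each side of a square is the sum of its contacts. It has a unique
solution for a given total height. We need only one case of the flipping rule. If
all squares get positive size and the negative contacts involve pairwise different
squares, then exactly these contacts are \emph{turned}, from horizontal to vertical
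or conversely.

The following example imitates a type of cycle known for pivoting methods in
linear complementarity, see~\cite{BG}.

\begin{theorem}
There is a triangulation with a square contact representation on which the
flipping algorithm, started from a suitable transversal structure, cycles with
period four.
\end{theorem}

\begin{proof}
Let $M$ be a large integer. Cut $[0,5]\times[-1-M,1+M]$ into four rows of heights
$M,1,1,M$. From top to bottom, cut the rows into rectangles of widths
\[ (3,2),\qquad(2,1,2),\qquad(2,1,2),\qquad(2,3). \]
Four rectangles meet at each of the points $c_1=(2,0)$, $c_2=(3,1)$, $c_3=(3,0)$
and $c_4=(2,-1)$. These points split the three inner horizontal lines into segments.
From left to right we call them $A',C'$ at height $1$, $A,B,C$ at height $0$, and
$A'',C''$ at height $-1$.

Let $\eta>0$ be a small rational number. Move the entire vertical segment below
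$c_1$ to the left by $11\eta$, and the one below $c_3$ to the right by $11\eta$. Raise
$C'$ and $A''$ by $10\eta$. In the resulting dissection $D$, each $c_i$ has become a
short contact. It is horizontal of length $11\eta$ for odd $i$, and vertical of length
$10\eta$ for even $i$. For the moment we work with the ten rectangles of $D$, with
their aspect ratios fixed, in place of squares. Let $\tau_i$ be the structure
obtained from that of $D$ by turning $c_i$.

\begin{claim}
For large $M$ and then small $\eta$, the only negative variables in the solution for
$\tau_i$ are the contacts $c_i$ and $c_{i+1}$, with indices modulo $4$.
\end{claim}

\begin{proof}
We use the electrical interpretation of Brooks et al.~\cite{BSST}. Horizontal
segments are nodes, their heights are potentials, and a rectangle is a resistor
whose conductance is its width divided by its height. The contacts $c_1,\dots,c_4$
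belong to the ordered pairs $(A,B)$, $(A',C')$, $(C,B)$, $(C'',A'')$. A horizontal
contact joins its two nodes, and its length is the current from the first to the
second. A vertical contact leaves them separate, and its length is the potential
of the second minus that of the first.

The solution for $\tau_i$ differs from $D$ by a flow of size $O(\eta)$ driven at
$c_i$. So all variables other than the four short contacts stay positive. As
$\eta\to0$ and $M\to\infty$, the conductances tend to $2$ for $A'A$, $C'C$, $AA''$,
$CC''$, to $1$ for $A'B$, $BC''$, and to $0$ for the four tall rectangles. The limit
network on the seven nodes is connected. In units of $\eta$, the lengths of the short
contacts therefore tend to the values computed in that network, which are as follows.
\[
\begin{array}{c|rrrr}
 & c_1 & c_2 & c_3 & c_4\\\hline
\tau_1 & -33/2 & -1 & 11 & 53/2\\
\tau_2 & 19 & -12 & -1 & 10\\
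\tau_3 & 11 & 53/2 & -33/2 & -1\\
\tau_4 & -1 & 10 & 19 & -12
\end{array}
\]
For $\tau_1$, the current $11$ from $A$ to $B$ is diverted along $A,A',B$. Relative to
$B$ this raises $A'$ by $11$, and $A$ and $A''$ by $33/2$. For $\tau_2$, the potential
difference $10$ is shorted across a resistance of $\frac13+\frac12$. This drives a
current of $12$ from $C'$ to $A'$, of which $8$ pass from $A$ to $B$ and all $12$ from
$B$ to $C$. The last two rows follow from the symmetry $A\leftrightarrow C$,
$A'\leftrightarrow C''$, $C'\leftrightarrow A''$ of the limit network.
\end{proof}

Fix such an $M$. We now replace the rectangles by blocks of squares. Give the ten
rectangles distinct large primes $q$. In each rectangle place a row of $q$ equal
squares along the top and along the bottom. Between these rows place a column of
$q$ equal squares along the left and along the right side. The remainder has
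rational sides, and we fill it with a grid of equal squares. Where four squares of
a block meet, add one diagonal contact of length $0$.

The subdivision points on the boundary of a block depend continuously on $\eta$. For
$\eta=0$, each of them other than a corner has a non-integral coordinate whose
denominator is a power of $q$. So it coincides with no subdivision point or corner
of another block. Hence all contacts between different blocks, except for
$c_1,\dots,c_4$, have lengths bounded away from $0$ as $\eta\to0$. Fix a small $\eta$,
and let $G$ be the contact graph of the squares and the four outer sides.

The solution for $\tau_i$ on $G$ is obtained from the one for the rectangles by
scaling each block uniformly, since this satisfies all equations. Contacts within a
block stay non-negative, and the other contacts change by $O(\eta)$. So again only
$c_i$ and $c_{i+1}$ are negative. They involve four different corner squares of
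blocks, and turning them transforms $\tau_i$ into $\tau_{i+1}$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:pent} provides the exact polynomial time algorithm that was hoped
for in~\cite{FSS}, and Theorem~\ref{thm:alg} extends it to all convex polygons. Two
limitations should be noted. First, we used Schramm's theorem to determine the
optimal value of \eqref{Q}, so our argument is not a new proof of existence. Second,
the conjecture of~\cite{FSS} that the flipping algorithm terminates for regular
pentagons remains open. The example of Section~\ref{sec:squares} shows that a proof
has to use some property of pentagons that squares do not share.

Our algorithm calls a general solver for convex quadratic programs. It would be
interesting to find a combinatorial method that uses $\Phi$ to choose flips and
reaches the right five color forest in polynomially many steps.

\end{document}
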